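\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{On the last row of the graded Betti table of a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Green's vanishing theorem bounds the column in which the last row of the graded Betti table of an arithmetically Cohen--Macaulay variety can start. We compute the entry in that column for every such normal variety whose adjoint map has an image of dimension at least two, and the entire last row when the adjoint system is composed with a rational pencil. This holds in any characteristic and extends formulas of Lemmens for toric varieties. In characteristic zero we also compute the first $n$ entries, counted from Green's bound, for sufficiently positive embeddings of any smooth $n$-fold with $H^i(\OO)=0$ for $i>0$. They depend only on $h^0(K+L)$ and $h^0(-K)$.
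\end{abstract}

\tableofcontents

\section{Introduction}
Let $k$ be an algebraically closed field and let $X\subseteq\PP^{N-1}$ be a non-degenerate variety of dimension $n$ over $k$. Write $\kappa_{p,q}$ for the number of generators of degree $p+q$ of the $p$-th module in the minimal free resolution of its homogeneous coordinate ring. The graded Betti table of $X$ has $\kappa_{p,q}$ in column $p$ and row $q$. This article is about the lowest non-zero row of the table, which we call the \emph{last row}. We ask where it starts and what its first entries are.\\

Green's duality and vanishing theorems \cite{green} give a lower bound for the starting point. Green and Lazarsfeld \cite{GL} determined when the bound is attained for curves. It is attained for anticanonical rational surfaces by work of Gallego and Purnaprajna \cite{gallego}, and in particular for toric surfaces, see Schenck \cite{schenck} and Hering \cite{hering}. It is also attained for Veronese varieties, by Ottaviani and Paoletti \cite{ottaviani} in dimension two and by Ein and Lazarsfeld \cite{EL} in general. The latter authors predict the starting point of every row:
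\begin{conjecture}\label{conjEL}
In characteristic zero, let $b\geq 0$, $d\geq b+n+1$ and $1\leq q\leq n$. Then the $q$-th row of the Betti table of $\OO_{\PP^n}(b)$ on the $d$-fold Veronese embedding starts in column
$$\binom{d+q}{q}-\binom{d-b-1}{q}-q.$$
\end{conjecture}
Park \cite{park} proved that this column has the right order of growth in $d$. For $q=2$ and $b=0$ the column is the one conjectured in \cite{ottaviani} for all $n\geq 2$ and $d\geq 3$, and Vu \cite{vu} recently confirmed this for $d=4$.

Less is known about the values of the entries. A formula for the first entry of the last row of a toric surface was conjectured by Castryck, Cools, Demeyer and Lemmens \cite{CCDL}. Lemmens \cite{lemmens} proved it, for toric varieties of any dimension, by a combinatorial analysis of lattice points. His answer is a binomial coefficient involving the number of translates of the interior polytope that fit inside the polytope.\\

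We do not prove conjecture \ref{conjEL}, and nothing below concerns the middle rows. What we show is that Lemmens' formula is the toric case of a theorem about all projective varieties, in which the translates become anticanonical sections. We then go further along the row.

Let $X$ be normal and arithmetically Cohen--Macaulay, with hyperplane class $L$ and canonical Weil divisor $K$. Let $c$ be the least integer with $H^0(X,K+cL)\neq 0$ and put
$$s=n+1-c,\qquad g=h^0(X,K+cL).$$
Let $B$ be the moving part of $|K+cL|$ and let $\varphi:X\dashrightarrow\PP^{g-1}$ be the map it defines. Betti numbers with a negative index are zero by convention.

\begin{theorem}\label{maintheorem}
Let $X\subseteq\PP^{N-1}$ be a non-degenerate, normal, arithmetically Cohen--Macaulay variety of dimension $n\geq 2$, in any characteristic.
\begin{itemize}
\item The last row is the $s$-th, and $\kappa_{p,s}=0$ for $p<N-n-g$. If $g=1$ then $\kappa_{N-n-1,s}=1$.
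\item If $\dim\varphi(X)\geq 2$ then
$$\kappa_{N-n-g,s}=\binom{t+g-2}{g-1},\qquad\text{where }t=h^0(X,L-B).$$
\item If $\dim\varphi(X)=1$ and $X$ is smooth or unirational, then $B\sim(g-1)F$, where $F$ is the class of the fibres of a rational map to $\PP^1$, and
$$\kappa_{N-n-g+j,s}=(j+1)\binom{h^0(X,L-F)}{g-1-j}\qquad\text{for all }0\leq j\leq g-1.$$
\end{itemize}
\end{theorem}
The first statement is Green's bound and is not new. For smooth varieties the three statements cover all cases. In the typical situation $c=1$ and $|K+L|$ has no fixed part, so that $s=n$ and $t=h^0(X,-K)$. Then, if $\dim\varphi(X)\geq 2$, \emph{Green's bound is attained if and only if $-K$ is effective}. For toric varieties with $c=1$ we recover the main theorem of \cite{lemmens}, with a different proof.

\begin{theorem}\label{secondtheorem}
Suppose in addition that $k$ has characteristic zero, that $X$ is smooth with $H^0(X,K)=0$, that $K+L$ is very ample and that $2K+L$ is ample. Put $g=h^0(X,K+L)$ and $t=h^0(X,-K)$. Then
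$$\kappa_{N-n-g+j,n}=\binom{g}{j}\binom{t+g-j-2}{g-j-1}\qquad\text{for }0\leq j\leq n-2.$$
If $K+L$ is $3$-jet ample, for instance a sum of three very ample divisors, then the formula also holds for $j=n-1$.
\end{theorem}
The proofs give the syzygies themselves, and show that all of them are determinantal. Both theorems are deduced in section 2 from the results of section 3.

\begin{corollary}\label{asymptotic}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$ with $H^i(X,\OO_X)=0$ for all $i>0$, embedded by a sufficiently large multiple of an ample divisor. Then the formula of theorem \ref{secondtheorem} holds for all $0\leq j\leq n-1$. In particular the $n$-th row starts in column $N-n-g$ if $-K$ is effective, and not before column $N-g$ otherwise.
\end{corollary}
Indeed, such embeddings are arithmetically Cohen--Macaulay by Serre and Kodaira vanishing, and the other hypotheses are clear. This applies to all smooth rationally connected varieties, and so to all Fano manifolds.

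\begin{corollary}\label{flag}
Let $X$ be a flag variety of dimension $n\geq 2$ in any characteristic, embedded by $|L|$, with $K+L$ ample. Then the first non-zero entry of the last row is $\kappa_{N-n-g,n}=\binom{t+g-2}{g-1}$, where $N$, $g$ and $t$ are given by Weyl's dimension formula for $L$, $K+L$ and $-K$.
\end{corollary}
Here we use that flag varieties are arithmetically Cohen--Macaulay \cite{ramanathan} and that their ample line bundles are very ample.

\begin{corollary}\label{surfaces}
Let $X$ be a smooth arithmetically Cohen--Macaulay surface with $p_g=0$ and sectional genus $g$. Assume that $|K+L|$ has no fixed part and maps $X$ onto a surface. Then $\kappa_{p,2}=0$ for $p<-K\cdot L-2$, and
$$\kappa_{-K\cdot L-2,\,2}=\binom{h^0(X,-K)+g-2}{g-1}.$$
\end{corollary}
This follows because $N-g=-K\cdot L$ by Riemann--Roch. It supplies the value of the non-zero entry found in \cite{gallego}, and shows that the anticanonical hypothesis is necessary for that entry to be non-zero.\\

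Section 2 recalls the duality that turns the last row into the kernel of a single Koszul map. Section 3 computes that kernel. We view its elements as sections on a Cartesian power of $X$, a point of view that goes back to Green's vanishing theorem and was developed on Hilbert schemes by Voisin \cite{voisin}. The determinantal cycles that we use are also not new: versions of them occur in \cite{ottaviani}, \cite[Lemma 3.4]{BCR} and \cite{lemmens}. The point is to show that there are no others. For theorem \ref{maintheorem} we divide a cycle by a determinant and prove that the quotient has no poles. For theorem \ref{secondtheorem} we apply this on linear sections of the adjoint embedding and glue the results over a Grassmannian.

\section{Projective varieties and graded Betti tables}
\subsection*{Koszul cohomology}
Let $V$ be a vector space of dimension $N$ and let $M$ be a finitely generated graded module over $S=\Sym V$. The Koszul cohomology space $K_{p,q}(M)$ is the homology of
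$$\bigwedge^{p+1}V\otimes M_{q-1}\overset{\delta}{\longrightarrow}\bigwedge^{p}V\otimes M_{q}\overset{\delta}{\longrightarrow}\bigwedge^{p-1}V\otimes M_{q+1},$$
where $\delta(v_1\wedge\ldots\wedge v_p\otimes m)=\sum_i(-1)^{i-1}v_1\wedge\ldots\wedge\widehat{v_i}\wedge\ldots\wedge v_p\otimes v_im$. Its dimension is the number of generators of degree $p+q$ of the $p$-th module in the minimal free resolution of $M$.

\subsection*{The last row}
Let $X$ be as in theorem \ref{maintheorem}, let $V=H^0(X,L)$ and let $R$ be the homogeneous coordinate ring. Since $R$ is Cohen--Macaulay, its minimal free resolution has length $N-n-1$. Applying $\operatorname{Hom}_S(-,S(-N))$ gives the minimal free resolution of the canonical module
$$\omega=\bigoplus_{q\in\ZZ}H^0(X,K+qL),$$
see \cite[Sections 3.3 and 3.6]{BH}. Therefore
$$\kappa_{N-n-1-p,\,n+1-q}=\dim K_{p,q}(\omega).$$
The module $\omega$ starts in degree $c$, with $T=H^0(X,K+cL)$. So the last row is the $s$-th, and
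\begin{equation}\label{duality}
\kappa_{N-n-g+j,\,s}=\dim Z_{g-1-j}(T),
\end{equation}
where
$$Z_p(T)=\ker\Big(\bigwedge^pV\otimes T\overset{\delta}{\longrightarrow}\bigwedge^{p-1}V\otimes H^0(X,K+(c+1)L)\Big).$$
Removing the fixed part of $|K+cL|$ identifies $T$ with $H^0(X,B)$. This does not change $Z_p(T)$, because multiplication by the equation of the fixed part is injective. Since $X$ is normal, we may also compute all spaces of sections on the smooth locus, or on any open set whose complement has codimension at least two.\\

\noindent\textbf{Example.}\newline
Let $X$ come from a normal lattice polytope $\Delta$ with interior lattice points. Then $c=1$, and $T$ has those points as a basis. The monomials in $H^0(X,L-B)$ correspond to the translations that move all interior lattice points into $\Delta$. If the interior lattice points lie on a line, the monomials in $H^0(X,L-F)$ correspond to the translates inside $\Delta$ of a primitive segment of that line. So theorem \ref{maintheorem} gives the formulas of \cite{lemmens}.\\

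\noindent\textbf{Example.}\newline
Embed a smooth cubic surface by $L=-dK$ with $d\geq 2$. Then $t=4$ and $g=3\binom d2+1$. The second row starts with $\kappa_{3d-2,2}=\binom{g+2}{3}$. For $d=2$ this says $\kappa_{4,2}=20$.\\

\noindent\textbf{Example.}\newline
Let $X$ be the threefold of complete flags in $\mathbb{C}^3$, embedded by $\OO(5,5)$. Then $N=216$, $g=64$ and $t=27$. By theorem \ref{secondtheorem} the third row starts in column $149$, with the entries
$$\binom{89}{63},\qquad 64\binom{88}{62},\qquad 2016\binom{87}{61}.$$

\begin{proof}[Proof of theorem \ref{maintheorem} using section 3]
The first statement follows from (\ref{duality}), lemma \ref{greenlemma} and $Z_0(T)=T$. The second follows from (\ref{duality}) and theorem \ref{top}, applied to the smooth locus of $X$.

Suppose that $\varphi(X)$ is a curve. Let $C$ be the smooth projective curve whose function field is the algebraic closure of $k(\varphi(X))$ in $k(X)$, and let $\pi:X\dashrightarrow C$ be the induced map. We claim that $C\cong\PP^1$. If $X$ is unirational this is L\"uroth's theorem. If $X$ is smooth and $C$ has positive genus, then $\pi$ is a morphism with $\pi_*\OO_X=\OO_C$, so $H^1(C,\OO_C)$ injects into $H^1(X,\OO_X)$. But the latter space is zero, since $X$ is arithmetically Cohen--Macaulay of dimension at least two.

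The map $\pi$ is defined outside codimension two. Put $F=\pi^*\OO(1)$. As $T$ has no fixed part, it is the pull-back of a base point free subspace of $H^0(\PP^1,\OO(m))$ for some $m$, and $B\sim mF$. As $T$ is all of $H^0(X,B)$, this subspace is all of $H^0(\PP^1,\OO(m))$, and $m=g-1$. The third statement now follows from (\ref{duality}) and theorem \ref{pencil}.
\end{proof}

\begin{proof}[Proof of theorem \ref{secondtheorem}]
We have $c=1$, $B=K+L$ and $A:=L-B=-K$. For $m\geq 1$ both $mB$ and $mB-A=(2K+L)+(m-1)B$ are ample. So condition (\ref{vanishing}) below holds by Kodaira vanishing. By theorem \ref{further}, the space $Z_p(T)$ with $p=g-1-j$ has dimension $\binom{g}{p+1}\binom{t+p-1}{p}$. Now use (\ref{duality}).
\end{proof}

\section{Geometric proof}
In this section $U$ is a smooth variety of dimension $n$, not necessarily complete, and $L$ and $B$ are line bundles on $U$, written additively. We put $A=L-B$ and $V=H^0(U,L)$, and assume that $V$ is finite-dimensional. We fix a subspace $T\subseteq H^0(U,B)$ of finite dimension $g\geq 1$ whose base locus has codimension at least two. It defines a rational map $\varphi:U\dashrightarrow\PP^{g-1}$. We study
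$$Z_p(T)=\ker\Big(\bigwedge^pV\otimes T\overset{\delta}{\longrightarrow}\bigwedge^{p-1}V\otimes H^0(U,L+B)\Big).$$
For a vector space $H$ we write $\Gamma^pH$ for the space of symmetric tensors in $H^{\otimes p}$. It has dimension $\binom{\dim H+p-1}{p}$ in every characteristic.

By the K\"unneth formula $V^{\otimes p}=H^0(U^p,L^{\boxtimes p})$. We embed $\bigwedge^pV$ in this space by
$$v_1\wedge\ldots\wedge v_p\longmapsto\det\big(v_a(x_i)\big)_{a,i}.$$
The image is the image of the operator $\Alt=\sum_{\sigma\in S_p}\operatorname{sgn}(\sigma)\sigma$ on $V^{\otimes p}$. An element $f$ of $\bigwedge^pV\otimes T$ thus becomes a section $f(x_1,\ldots,x_p;y)$ of $L^{\boxtimes p}\boxtimes B$.

\begin{definition}
For $\xi=(x_1,\ldots,x_p)\in U^p$ let $T_\xi\subseteq T$ be the space of sections that vanish at all $x_i$. We call $\xi$ \emph{independent} if $\dim T_\xi=g-p$.
\end{definition}
If $p\leq g$ then the independent tuples form a dense open subset of $U^p$. We write $f(\xi)$ for the value of $f$ at $\xi$, which is an element of $T$ once the fibre of $L^{\boxtimes p}$ at $\xi$ is trivialized.

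\begin{lemma}\label{greenlemma}
An element $f\in\bigwedge^pV\otimes T$ lies in $Z_p(T)$ if and only if $f(\xi)\in T_\xi$ for all $\xi\in U^p$. In particular $Z_p(T)=0$ for $p\geq g$.
\end{lemma}
\begin{proof}
Expanding the determinant along $x_1$ shows that $\delta f$ is the restriction of $f$ to the diagonal $y=x_1$. By antisymmetry, this restriction vanishes if and only if $f$ vanishes on all the diagonals $y=x_i$. This is the first claim. If $p\geq g$ then $T_\xi=0$ for general $\xi$, so $f=0$.
\end{proof}
The last statement is Green's vanishing theorem \cite[Theorem 3.a.1]{green}. We now construct cycles. For $\tau=t_0\wedge\ldots\wedge t_p\in\bigwedge^{p+1}T$ put
$$D_\tau(x_1,\ldots,x_p;y)=\det\begin{pmatrix}t_0(x_1)&\cdots&t_0(x_p)&t_0(y)\\ \vdots&&\vdots&\vdots\\ t_p(x_1)&\cdots&t_p(x_p)&t_p(y)\end{pmatrix}.$$

\begin{proposition}
The rule $\tau\otimes h\mapsto h(x_1,\ldots,x_p)\,D_\tau(x_1,\ldots,x_p;y)$ defines a linear map
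$$\Phi:\bigwedge^{p+1}T\otimes\Gamma^pH^0(U,A)\longrightarrow Z_p(T).$$
\end{proposition}
\begin{proof}
The product $hD_\tau$ lies in $V^{\otimes p}\otimes T$. Expansion along the last column shows that $D_\tau$ is in the image of $\Alt$, acting on the $x_i$. Multiplication by the symmetric section $h$ commutes with $\Alt$. So $hD_\tau\in\bigwedge^pV\otimes T$, also in characteristic two. It vanishes when $y=x_i$, so it is a cycle by lemma \ref{greenlemma}.
\end{proof}

\noindent\textbf{Example.}\newline
For $p=1$ and $h\in H^0(U,A)$ we get the cycle $ht_0\otimes t_1-ht_1\otimes t_0$. On a toric variety, taking $\tau$ to be the wedge product of all monomials of $T$ and $h$ in the monomial basis of $\Gamma^pH^0(U,A)$ gives, up to sign, the elements $x_A$ of \cite{lemmens}.\\

Now let $g=p+1$ and let $D=D_\tau$ for a generator $\tau$ of $\bigwedge^{p+1}T$. We regard $D$ as a section of the vector bundle $B^{\boxtimes p}\otimes T$ on $U^p$. By Cramer's rule $D(\xi)\neq 0$ exactly when $\xi$ is independent, and then $D(\xi)$ spans the line $T_\xi$.

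\begin{lemma}\label{codim}
If $g=p+1$ and $\dim\varphi(U)\geq 2$, then the zero locus of $D$ has codimension at least two in $U^p$.
\end{lemma}
\begin{proof}
Let $P\cong\PP^p$ be the space of lines in $T$ and consider
$$I=\{(\xi,[t])\in U^p\times P\mid t\in T_\xi\}.$$
The fibre of $I$ over $[t]$ is $Y_t^p$, where $Y_t$ is the zero set of $t$. It is empty or has dimension $p(n-1)$. Hence $\dim I\leq pn$, and every component of dimension $pn$ dominates $P$.

The base locus of $T$ has codimension at least two and $\dim\varphi(U)\geq 2$. So $Y_t$ is irreducible for general $t$, by Bertini's irreducibility theorem, which holds in every characteristic \cite[Th\'eor\`eme 6.3]{jouanolou}. Then $Y_t^p$ is irreducible too. A component of dimension $pn$ therefore contains the whole fibre over a general point of $P$, so there is at most one such component. The closure of the graph of $\xi\mapsto[D(\xi)]$ is one, and it dominates $U^p$.

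Suppose that $D$ vanishes on a prime divisor $E\subseteq U^p$. The fibres of $I$ over $E$ have dimension at least one. So the preimage of $E$ contains an irreducible set of dimension at least $pn$ that does not dominate $U^p$. This is a contradiction.
\end{proof}

\begin{theorem}\label{top}
Let $g=p+1\geq 3$. Suppose that
\begin{itemize}
\item[(a)] $\dim\varphi(U)\geq 2$, or
\item[(b)] $k$ has characteristic zero, $U$ is a projective curve and $\varphi$ is an embedding.
\end{itemize}
Then $\Phi:\bigwedge^{p+1}T\otimes\Gamma^pH^0(U,A)\rightarrow Z_p(T)$ is an isomorphism.
\end{theorem}
\begin{proof}
The map is injective because $U^p$ is integral and $D\neq 0$. Let $f\in Z_p(T)$. By lemma \ref{greenlemma}, the vector $f(\xi)$ is a multiple of $D(\xi)$ at every independent $\xi$. So $f=hD$, where $h$ is a rational section of $A^{\boxtimes p}$ that is regular on the independent tuples. Since $f$ and $D$ are both antisymmetric, $h$ is symmetric. It remains to show that $h$ has no poles, for then $h\in\Gamma^pH^0(U,A)$ by the K\"unneth formula.

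In case (a) this follows from lemma \ref{codim}, as $U^p$ is smooth.

In case (b) let $\xi'=(x_2,\ldots,x_p)$ be general, so that $T_{\xi'}$ is a pencil $\langle t',t''\rangle$. A general member of this pencil, for general $\xi'$, is a general hyperplane section of $U\subseteq\PP^p$. Such a section is reduced, and any $p$ of its points are linearly independent, by the general position theorem \cite[Chapter III, \S1]{ACGH}. So the base scheme of the pencil is the reduced divisor $x_2+\ldots+x_p$. Up to a non-zero scalar,
$$D(x,\xi';y)=t'(x)t''(y)-t''(x)t'(y).$$
As a $T$-valued section in $x$, this vanishes only at $x_2,\ldots,x_p$, each time to order one. The section $f(x,\xi';y)$ vanishes at these points too, because it is alternating. So $h(x,\xi')$ has no poles in $x$. Hence no polar divisor of $h$ dominates $U^{p-1}$ under the projection that forgets $x_1$. By symmetry the same holds for every $x_i$. But every prime divisor of $U^p$ dominates $U^{p-1}$ under at least one of these projections. So $h$ has no poles.
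\end{proof}

When $T$ is composed with a rational pencil, the cycles are divisible by a different section, and this gives all $Z_p(T)$ at once.

\begin{theorem}\label{pencil}
Let $\pi:U\rightarrow\PP^1$ be a dominant morphism, let $F=\pi^*\OO(1)$, and suppose that $B=mF$ and $T=\pi^*H^0(\PP^1,\OO(m))$. Then for $0\leq p\leq m$
$$Z_p(T)\cong\bigwedge^pH^0(U,L-F)\otimes H^0(\PP^1,\OO(m-p)).$$
\end{theorem}
\begin{proof}
We view $f\in\bigwedge^pV\otimes T$ as a section $f(\xi;z)$ of $L^{\boxtimes p}\boxtimes\OO(m)$ on $U^p\times\PP^1$. By lemma \ref{greenlemma} it is a cycle if and only if it vanishes on the $p$ graphs $z=\pi(x_i)$. These are distinct prime divisors. If $\pi=(a:b)$, their equations are
$$\ell_z(x_i)=z_0\,b(x_i)-z_1\,a(x_i).$$
So $f$ is a cycle if and only if
$$f(\xi;z)=\ell_z(x_1)\cdots\ell_z(x_p)\,h(\xi;z)$$
for some $h\in H^0(U,L-F)^{\otimes p}\otimes H^0(\PP^1,\OO(m-p))$.

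Fix $z\neq(0,0)$. Multiplication by $\ell_z$ is an injection $H^0(U,L-F)\rightarrow V$. Under its $p$-th tensor power, the preimage of $\bigwedge^pV$ is $\bigwedge^pH^0(U,L-F)$, as one sees by extending a basis. So the product above lies in $\bigwedge^pV\otimes T$ if and only if $h$ lies in $\bigwedge^pH^0(U,L-F)\otimes H^0(\PP^1,\OO(m-p))$.
\end{proof}

We now turn to smaller values of $p$. For the rest of the section $U=X$ is smooth and projective of dimension $n\geq 2$, the bundle $B$ is very ample, and $T=H^0(X,B)$. We put $H=H^0(X,A)$ and assume
\begin{equation}\label{vanishing}
H^i(X,-mB)=H^i(X,A-mB)=0\qquad\text{for all }i<n\text{ and }m\geq 1.
\end{equation}
Let $1\leq j\leq n-1$ and let $G=\Gr(j,T)$ be the Grassmannian of $j$-dimensional subspaces of $T$. For $W\in G$ let $X_W\subseteq X$ be the zero scheme of $W$.

\begin{lemma}\label{restriction}
If $X_W$ has codimension $j$, then
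\begin{itemize}
\item $X_W$ is connected;
\item restriction gives an isomorphism $H\cong H^0(X_W,A)$;
\item the kernel of $T\rightarrow H^0(X_W,B)$ is $W$;
\item multiplication identifies $W\otimes H$ with the kernel of $V\rightarrow H^0(X_W,L)$.
\end{itemize}
\end{lemma}
\begin{proof}
The ideal sheaf $\mathcal{I}$ of $X_W$ has the Koszul resolution with terms $\bigwedge^iW\otimes\OO(-iB)$ for $1\leq i\leq j$. Since $j<n$, condition (\ref{vanishing}) gives $H^0=H^1=0$ for both $\mathcal{I}$ and $\mathcal{I}\otimes A$. This proves the first two claims.

Let $\mathcal{K}$ be the kernel of $W\otimes\OO_X\rightarrow\mathcal{I}\otimes B$. It is resolved by the bundles $\bigwedge^{i+1}W\otimes\OO(-iB)$ for $1\leq i\leq j-1$. So $H^0=H^1=0$ for both $\mathcal{K}$ and $\mathcal{K}\otimes A$. This gives $H^0(\mathcal{I}\otimes B)=W$ and $H^0(\mathcal{I}\otimes L)=W\otimes H$.
\end{proof}

We say that $j$ is \emph{admissible} if $j\leq n-2$, or if $j=n-1$, the characteristic is zero and $B$ is $3$-jet ample. The last condition means that $T$ surjects onto the sections of $B$ on every scheme defined by $\mathfrak{m}_{x_1}^{k_1}\cdots\mathfrak{m}_{x_r}^{k_r}$, with distinct points $x_i$ and $\sum k_i=4$.

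\begin{lemma}\label{integral}
If $j$ is admissible, there is an open set $G^\circ\subseteq G$, with complement of codimension at least two, such that $X_W$ is integral of dimension $n-j$ for all $W\in G^\circ$.
\end{lemma}
\begin{proof}
Let $\Sigma\subseteq X\times G$ consist of the pairs $(x,W)$ such that $x\in X_W$ and the differentials at $x$ of a basis of $W$ are linearly dependent. Since $B$ is very ample, the fibre of $\Sigma$ over $x$ is a Schubert variety of codimension $j+(n-j+1)=n+1$ in $G$. So $\Sigma$ is irreducible of dimension $\dim G-1$. The set of $W$ over which $\Sigma$ has an infinite fibre is therefore closed of codimension at least two. For all other $W$, the scheme $X_W$ is a complete intersection of dimension $n-j$ with finitely many singular points. It is connected by lemma \ref{restriction}. If $j\leq n-2$ it is normal by Serre's criterion, and hence integral.

Let $j=n-1$. We remove two more closed sets of codimension at least two. First, because $T$ separates $2$-jets, the pairs $(x,W)$ for which $x$ is an ordinary node of $X_W$ form a non-empty open subset of $\Sigma$. We remove the image of its complement, which has dimension at most $\dim G-2$. Second, $T$ separates $1$-jets at any two distinct points. So being singular at two given points has codimension $2(n+1)$ in $G$. Hence the $W$ with two singular points form a set of dimension at most $\dim G-2$, and we remove its closure.

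For the remaining $W$, the curve $X_W$ is reduced and connected, and has at most one singular point, which is a node. Suppose it is reducible. Then it is a union of two curves $C_1$ and $C_2$ that meet transversally in one point. Let $W'\subseteq W$ be a general hyperplane. Then $X_{W'}$ is a smooth surface. Away from $X_W$ this is generic smoothness. Along $X_W$ it holds because the differentials of $W$ have rank $n-1$ at the smooth points and rank $n-2$ at the node. On the component of $X_{W'}$ that contains $X_W$ we have $B\sim C_1+C_2$ and $C_1\cdot C_2=1$. Since $B$ separates $3$-jets, $B\cdot C_i\geq 3$, and so $C_i^2\geq 2$. This contradicts the Hodge index inequality $C_1^2\,C_2^2\leq(C_1\cdot C_2)^2$.
\end{proof}

\begin{theorem}\label{further}
Let $X$ be smooth and projective of dimension $n\geq 2$, let $B$ be very ample with $T=H^0(X,B)$, and assume (\ref{vanishing}). If $j\geq 0$ is admissible and $p=g-1-j$, then
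$$\Phi:\bigwedge^{p+1}T\otimes\Gamma^pH^0(X,A)\longrightarrow Z_p(T)$$
is an isomorphism.
\end{theorem}
\begin{proof}
The case $j=0$ is theorem \ref{top}, so let $j\geq 1$. Note that $p\geq 2$: we have $g\geq n+1$, and $g\geq n+2$ when $B$ is $3$-jet ample. Let $\mathcal{W}$ be the tautological subbundle on $G$ and put $\mathcal{Q}=(T\otimes\OO_G)/\mathcal{W}$, which has rank $p+1$.

By lemma \ref{restriction}, the quotient $\mathcal{V}=(V\otimes\OO)/(\mathcal{W}\otimes H)$ is a vector bundle on $G^\circ$, whose fibre at $W$ is the image of $V$ in $H^0(X_W,L)$. Restricting to $X_W$ in all $p+1$ variables sends $f\in V^{\otimes p}\otimes T$ to a section $\bar f$ of $\mathcal{V}^{\otimes p}\otimes\mathcal{Q}$ over $G^\circ$. The restriction of $D_\tau$ to $X_W$ depends only on the image of $\tau$ in $\bigwedge^{p+1}(T/W)$. So $\Phi$ induces a map of vector bundles
$$\Psi:\det\mathcal{Q}\otimes\Gamma^pH\longrightarrow\mathcal{V}^{\otimes p}\otimes\mathcal{Q}$$
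on $G^\circ$. It is injective on every fibre. Indeed, $X_W^p$ is integral by lemma \ref{integral}, while $T/W$ and $H$ inject into the spaces of sections on $X_W$ by lemma \ref{restriction}. So the image of $\Psi$ is a subbundle. Since the complement of $G^\circ$ has codimension at least two, we also have
\begin{equation}\label{hartogs}
H^0(G^\circ,\det\mathcal{Q})=H^0(G,\det\mathcal{Q})=\bigwedge^{p+1}T.
\end{equation}
It follows that $\Phi$ is injective.

Let $f\in Z_p(T)$. For general $W$ the variety $X_W$ is smooth and is embedded by the $(p+1)$-dimensional space $T/W$. The value $\bar f(W)$ is a cycle on $X_W$, by lemma \ref{greenlemma}. We apply theorem \ref{top} to $X_W$, using case (a) if $j\leq n-2$ and case (b) if $j=n-1$. As $H^0(X_W,A)=H$, we find that $\bar f(W)$ lies in the image of $\Psi$. This image is a subbundle, so $\bar f$ is a section of it over all of $G^\circ$. By (\ref{hartogs}) there is an $\eta\in\bigwedge^{p+1}T\otimes\Gamma^pH$ such that the cycle $f'=f-\Phi(\eta)$ has $\bar{f'}=0$.

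We finish by showing that $f'=0$. Consider the pairs $(\xi,W)$ with $\xi\in X^p$ independent and $W\subseteq T_\xi$. As $\dim T_\xi=j+1$, they form a $\PP^j$-bundle over an open subset of $X^p$, and so an irreducible variety. Some of these pairs have $W\in G^\circ$: take any $W\in G^\circ$ and $p$ general points of $X_W$. So for general $\xi$, a general hyperplane $W$ of $T_\xi$ lies in $G^\circ$. For such a pair we have $\xi\in X_W^p$, and $\bar{f'}(W)=0$ implies that $f'(\xi)\in W$. The general hyperplanes of $T_\xi$ have intersection zero. So $f'(\xi)=0$ for general $\xi$, and $f'=0$.
\end{proof}

\end{document}
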